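\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,longtable}
\usepackage[margin=1.1in]{geometry}
\newcommand\g{\mathfrak g}
\newcommand\A{\mathfrak A}
\newcommand\X{\mathfrak X}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\V{\mathcal V}
\newcommand\SL{\operatorname{SL}}
\newcommand\GL{\operatorname{GL}}
\newcommand\ord{\operatorname{ord}}
\newcommand\diag{\operatorname{diag}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}
\title{Orbits in irreducible modules via Cartan products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Losev stated two criteria for a homogeneous space of a connected
reductive group to be an orbit, respectively a closed orbit, in an
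irreducible module. We give a short proof of the second criterion in
full generality. The first one is false as stated. We give a
counterexample, single out the one case in which the criterion can
fail, and prove it in all other cases. The required vector is always
a monomial with respect to the Cartan product.
\end{abstract}
\maketitle

\section{Introduction}
We work over $\C$. Let $G$ be a connected reductive group and
$B\subset G$ a Borel subgroup. Subgroups are assumed to be closed, and
embeddings to be equivariant and locally closed. A subgroup $H$ is
{\it observable} if $G/H$ is quasiaffine. Such a space $G/H$ is an
orbit in some $G$-module. In \cite{Losev}, Losev studied a question
communicated to him by Arzhantsev: when can this module be taken
irreducible? His answer uses a notion due to Knop, \cite{Knop}.

\begin{defi}
An equivariant automorphism of $G/H$ is {\it central} if, for every
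$\lambda$, it is scalar on the space $\C(G/H)^{(B)}_\lambda$ of
rational $B$-semiinvariants of weight $\lambda$.
\end{defi}

Central automorphisms form a subgroup $\A_{G,H}\subset N_G(H)/H$. It
is a diagonalizable algebraic group, see \cite{Knop}, Section 5; for
observable $H$ this also follows from Lemma \ref{Lem:sat} below.

Theorem 1.3 of \cite{Losev} asserts that conditions (a) and (b) of
Theorem \ref{Thm:orbit} below are equivalent for every observable $H$.
{\it In that generality the assertion is false}: the unipotent radical
of a maximal parabolic subgroup of $\SL_3$ satisfies (b) but not (a),
see Example \ref{Ex:counter}. The failure is confined to the following
class of subgroups.

\begin{defi}
An observable subgroup $H$ is {\it one-sided} if there is an
isomorphism $\A_{G,H}\cong\C^\times$ for which all weights of
$\A_{G,H}$ in $\C[G/H]$ are nonnegative. In this case $H_d$ denotes
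the preimage in $N_G(H)$ of the subgroup of order $d$ in $\A_{G,H}$.
\end{defi}

\begin{Thm}\label{Thm:orbit}
For an observable subgroup $H\subset G$ consider two conditions.
\begin{itemize}
\item[(a)] Some irreducible $G$-module contains an orbit isomorphic to
$G/H$.
\item[(b)] The group $\A_{G,H}$ is finite cyclic or isomorphic to
$\C^\times$.
\end{itemize}
Condition (a) always implies (b). The converse holds if $H$ is not
one-sided, and in particular if $\A_{G,H}$ is finite or $H$ is
reductive. If $H$ is one-sided, then (a) holds for $H_d$ in place of
$H$ for all sufficiently large $d$.
\end{Thm}

We do not determine which one-sided subgroups themselves satisfy (a).
Examples \ref{Ex:counter} and \ref{Ex:vector} show that this cannot be
decided from $G$, the group $\A_{G,H}$ and its set of weights in
$\C[G/H]$.

The criterion for closed orbits, \cite{Losev}, Theorem 1.4, needs no
correction.

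\begin{Thm}\label{Thm:closed}
For a reductive subgroup $H\subset G$ the next two conditions are
equivalent.
\begin{itemize}
\item[(a)] Some irreducible $G$-module contains a closed orbit
isomorphic to $G/H$.
\item[(b)] The group $\A_{G,H}$ is finite cyclic.
\end{itemize}
\end{Thm}

The only earlier argument known to us is that of \cite{Losev}. It takes
a general $H$-fixed vector and excludes all larger stabilizers. This
requires Timashev's estimates for multiplicities, results of Knop and
Panyushev on complexity and rank, finiteness theorems for subalgebras,
and a separate study of finite extensions of $H$. Closed orbits require
in addition Luna's criterion and a reduction to the case where
$(N_G(H)/H)^\circ$ is a torus.

We use none of this. We write down one special vector, a product of
functions on $G$, and read off its stabilizer from its divisor. The
idea of making a divisor rigid by giving its components different
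multiplicities is taken from Bravi and Luna, \cite{BL}, Section 2.4.
They use it to realize spherically closed spherical subgroups as
stabilizers of lines in irreducible modules. We observe that it works
without sphericity. To close the orbit we multiply the vector by a
power of its product with its Hermitian dual, and apply the
Hilbert--Mumford criterion. Hermitian methods for closed orbits go back
to \cite{Birkes} and \cite{KN}.

Section \ref{S:orbit} contains the proof of Theorem \ref{Thm:orbit},
and Section \ref{S:closed} that of Theorem \ref{Thm:closed}. The
counterexample and two more examples are in Section \ref{S:ex}.

\section{Notation and conventions}
\begin{longtable}{p{3cm} p{11.5cm}}
$\g$ & the Lie algebra of $G$.\\
$G_v$, $G_{[v]}$ & the stabilizers of a vector $v$ and of the line
$\C v$.\\
$H^{sat}$ & the preimage of $\A_{G,H}$ in $N_G(H)$.\\
$V(\lambda)$ & the irreducible $G$-module of highest weight
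$\lambda$.\\
$\lambda^*$ & the highest weight of $V(\lambda)^*$.\\
$\X(A)$ & the character group of $A$, written additively.
\end{longtable}

Left and right translations make $\C[G]$ a $G\times G$-module
isomorphic to $\bigoplus_\lambda V(\lambda)^*\otimes V(\lambda)$. So we
may, and do, realize $V(\lambda)$ as the space of regular functions on
$G$ that are $B$-semiinvariant of weight $\lambda^*$ under left
translations. The group $G$ acts on this space by $(gf)(x)=f(xg)$, and
all stabilizers of functions refer to this action. With this convention
$$V(\lambda)^H=\C[G/H]^{(B)}_{\lambda^*},\qquad
V(\lambda)V(\mu)\subset V(\lambda+\mu).$$
The multiplication of functions here is the Cartan product. Put
$$\V:=\bigcup_\lambda \bigl(V(\lambda)\setminus\{0\}\bigr)\subset\C[G].$$
This is the set of all nonzero left $B$-semiinvariants. It is closed
under multiplication, as $\C[G]$ is a domain. Condition (a) of Theorem
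\ref{Thm:orbit} means that $H=G_v$ for some $v\in\V$ (if $H=G$, take
$v=1$). In Theorem \ref{Thm:closed} the orbit $Gv$ must also be closed.

\section{Proof of Theorem \ref{Thm:orbit}}\label{S:orbit}
Let $H$ be observable and write $\A:=\A_{G,H}=H^{sat}/H$. The group
$\A$ multiplies each $f\in\V^H$ by a character $\chi_f$, and
$\chi_{ff'}=\chi_f+\chi_{f'}$. By complete reducibility, the left
translates of elements of $\V^H$ span $\C[G/H]$. Hence the monoid
$$\Sigma:=\{\chi_f\mid f\in\V^H\}$$
is the set of all weights of $\A$ in $\C[G/H]$. Since $\A$ acts
faithfully on $\C[G/H]$, this monoid generates the group $\X(\A)$.

The easy implication is proved as in \cite{Losev}.

\begin{proof}[Proof of (a)$\Rightarrow$(b)]
If $v\in\V$ and $G_v=H$, then $\chi_v$ maps $\A$ isomorphically onto a
closed subgroup of $\C^\times$.
\end{proof}

We prove the converse in the following form.

\begin{Prop}\label{Prop:main}
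If $H$ satisfies (b) and is not one-sided, then there is $u\in\V$ with
$G_{[u]}=H^{sat}$ and $G_u=H$.
\end{Prop}

The plan is this. First we present $H^{sat}$ as the common stabilizer
of finitely many lines $\C f_i$. Next we replace these lines by the one
spanned by a monomial in the $f_i$. Finally we adjust the exponents so
that $\A$ acts on that line faithfully.

\begin{Lem}\label{Lem:sat}
One has $H=\bigcap_{f\in\V^H}G_f$ and
$H^{sat}=\bigcap_{f\in\V^H}G_{[f]}$. Consequently, there are
$f_1,\ldots,f_s\in\V^H$ such that
\begin{equation}\label{eq:finite}
H=\bigcap_{i=1}^sG_{f_i},\qquad H^{sat}=\bigcap_{i=1}^sG_{[f_i]}.
\end{equation}
\end{Lem}
\begin{proof}
Left and right translations commute. So an element fixing $\V^H$
pointwise fixes $\C[G/H]\subset\C[G]$ pointwise. It then lies in $H$,
because regular functions separate the points of $G/H$. This gives the
first equality.

By definition, $H^{sat}$ stabilizes each line $\C f$, $f\in\V^H$.
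Conversely, let $g$ stabilize all these lines. Then $gHg^{-1}$ and
$g^{-1}Hg$ fix $\V^H$ pointwise, so $g\in N_G(H)$. Take a nonzero
$r\in\C(G/H)^{(B)}_\lambda$. The ideal
$\{q\in\C[G/H]\mid qr\in\C[G/H]\}$ is $B$-stable, and it is nonzero
since $G/H$ is quasiaffine. By the Lie--Kolchin theorem it contains
some $q\in\V^H$. Then $qr\in\V^H$ as well, so $r=qr/q$ is an
eigenvector of $g$. As $r$ was arbitrary, $g$ is scalar on
$\C(G/H)^{(B)}_\lambda$. Thus $g\in H^{sat}$.

The last assertion holds because $G$ is a Noetherian space.
\end{proof}

By \eqref{eq:finite}, the characters $\chi_{f_1},\ldots,\chi_{f_s}$
identify $\A$ with a closed subgroup of $(\C^\times)^s$. Therefore the
homomorphism
\begin{equation}\label{eq:phi}
\varphi:\Z^s\to\X(\A),\qquad \varphi(n):=\sum_i n_i\chi_{f_i},
\end{equation}
is surjective. For $n\in\Z_{\geqslant0}^s$ we write
$f^n:=f_1^{n_1}\cdots f_s^{n_s}$, so that $\chi_{f^n}=\varphi(n)$.

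The next lemma is the main point. It does not involve $H$.

\begin{Lem}\label{Lem:mono}
For any $f_1,\ldots,f_s\in\V$ there is a finite set $\mathcal L$ of
nonzero linear forms on $\Z^s$ such that
$$G_{[f^n]}=\bigcap_{i=1}^sG_{[f_i]}$$
whenever $n\in\Z_{\geqslant0}^s$ and $\ell(n)\neq0$ for all
$\ell\in\mathcal L$.
\end{Lem}
\begin{proof}
The order of $f^n$ along a prime divisor $D\subset G$ is the value at
$n$ of the linear form $\ell_D(n):=\sum_i n_i\ord_D f_i$. This form is
zero for all but finitely many $D$. So the nonzero differences
$\ell_D-\ell_{D'}$ form a finite set, which we take for $\mathcal L$.

Let $n$ be as in the statement and $g\in G_{[f^n]}$. Right translation
by $g$ preserves the divisor of $f^n$, that is,
$\ell_{Dg}(n)=\ell_D(n)$ for all $D$. The assumption on $n$ forces
$\ell_{Dg}=\ell_D$ for all $D$. Comparing coefficients, we see that
$gf_i$ and $f_i$ have the same divisor for each $i$. Hence $gf_i/f_i$
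is regular on $G$. It is also left $B$-invariant, because $gf_i$ and
$f_i$ lie in the same $V(\lambda)$. So it is a regular function on the
irreducible projective variety $B\backslash G$, and thus a constant.
This shows that $g\in G_{[f_i]}$. The opposite inclusion is obvious.
\end{proof}

Call $n\in\Z^s$ {\it generic} if no form from $\mathcal L$ vanishes at
$n$. A nonzero polynomial of degree at most one has at most one root,
so for $m,e\in\Z^s$ we have:
\begin{itemize}
\item[($*$)] if $m$ or $e$ is generic, then $m+Ne$ is generic for all
sufficiently large $N$.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{Prop:main}]
By (b), the group $\X(\A)$ is generated by a faithful character $\chi$.
Either $\X(\A)$ is finite, or $\X(\A)\cong\Z$ and $\Sigma$ has elements
of both signs. In both cases the monoid $\Sigma$ is a group.

Choose $f_1,\ldots,f_s$ as in \eqref{eq:finite}. Appending an element
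of $\V^H$ to this list does not affect \eqref{eq:finite}. Since
$\Sigma$ is a group, we may therefore assume that $\sum_i\chi_{f_i}=0$.
In other words, $e:=(1,\ldots,1)$ lies in $\Lambda:=\ker\varphi$.

Since $\varphi$ is onto and $\chi$ generates $\X(\A)$, the coset
$\varphi^{-1}(\chi)$ of $\Lambda$ generates $\Z^s$. So no form from
$\mathcal L$ vanishes identically on this coset. Polynomial functions
on a lattice form a domain, so the product of these forms does not
vanish identically on it either. Thus there is a generic
$m\in\varphi^{-1}(\chi)$.

For large $N$ the vector $n:=m+Ne$ has positive entries and is generic
by ($*$). Put $u:=f^n$. Lemma \ref{Lem:mono} and \eqref{eq:finite} give
$G_{[u]}=H^{sat}$. As $\chi_u=\varphi(n)=\chi$ is faithful on
$H^{sat}/H$, we get $G_u=H$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{Thm:orbit}]
Let $H$ be reductive. Then the $H^{sat}$-invariant pairing between
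$V(\lambda)^H$ and $V(\lambda^*)^H$ is nondegenerate. Hence
$\Sigma=-\Sigma$, so $\Sigma=\X(\A)$ and $H$ is not one-sided.

Now let $H$ be one-sided, so that
$\Sigma\subset\Z_{\geqslant0}\subset\Z=\X(\A)$. Take
$f_1,\ldots,f_s$ and $\varphi$ as in \eqref{eq:finite}, \eqref{eq:phi}.
Choose $m$ with $\varphi(m)=1$ and a generic $e\in\Z_{>0}^s$. Then
$k:=\varphi(e)>0$. Write $d=r+Nk$ with $0\leqslant r<k$ and put
$n:=rm+Ne$. There are finitely many possible $r$. So for all large $d$
the vector $n$ has positive entries and is generic by ($*$). Then
$G_{[f^n]}=H^{sat}$ and $\chi_{f^n}=d$, whence $G_{f^n}=H_d$.
\end{proof}

\section{Proof of Theorem \ref{Thm:closed}}\label{S:closed}
Here too the first implication is proved as in \cite{Losev}.

\begin{proof}[Proof of (a)$\Rightarrow$(b)]
Let $v\in\V$ have a closed orbit and stabilizer $H$. Then $\chi_v$
identifies $\A_{G,H}$ with a closed subgroup of $\C^\times$. This
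subgroup is proper, for otherwise $Gv$ would contain $\C^\times v$ and
hence $0$.
\end{proof}

For the converse we use the Hilbert--Mumford criterion,
\cite{Birkes}, Theorem 4.2: if the orbit of a vector $v$ in a
$G$-module is not closed, then there is a one-parameter subgroup
$\tau:\C^\times\to G$ such that
\begin{equation}\label{eq:HM}
\lim_{t\to0}\tau(t)v\ \text{ exists and does not lie in }Gv.
\end{equation}
We recall a standard complement. Let $S^1\subset\C^\times$ be the unit
circle.

\begin{Lem}\label{Lem:HM}
Given a maximal compact subgroup $K\subset G$, one can choose $\tau$ in
\eqref{eq:HM} so that $\tau(S^1)\subset K$.
\end{Lem}
\begin{proof}
Start with any $\tau$ satisfying \eqref{eq:HM} and denote the limit by
$v_0$. The elements $p\in G$ for which $\tau(t)p\tau(t)^{-1}$ has a
limit in $G$ as $t\to0$ form a parabolic subgroup $P$. Some conjugate
of $\tau$ maps $S^1$ into $K$. Since $G=KP$, this conjugate may be
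taken of the form $p\tau p^{-1}$ with $p\in P$. Now
$p\tau(t)p^{-1}v=p\bigl(\tau(t)p^{-1}\tau(t)^{-1}\bigr)\tau(t)v$ tends
to a point of $Gv_0$.
\end{proof}

\begin{proof}[Proof of (b)$\Rightarrow$(a)]
{\it Step 1. The vector.} Proposition \ref{Prop:main} provides
$u\in V(\lambda)$ with $G_u=H$ and $G_{[u]}=H^{sat}$. The group
$H^{sat}$ contains $H$ with finite index, so it is reductive. Hence
there is a maximal compact subgroup $K\subset G$ such that
$K\cap H^{sat}$ is Zariski dense in $H^{sat}$. Fix a $K$-invariant
Hermitian inner product on $V(\lambda)$, linear in the first argument,
with $\|u\|=1$. It defines an antilinear $K$-equivariant bijection
$$V(\lambda)\to V(\lambda)^*\cong V(\lambda^*),\qquad
x\mapsto x^*:=(\,\cdot\,,x).$$
The group $K\cap H^{sat}$ multiplies $u^*$ by the character $-\chi_u$.
By density, so does $H^{sat}$. Put
$$v:=u^{N+1}(u^*)^N\in\V^H,$$
so that $\chi_v=\chi_u$. A nonzero linear form on $\Z^2$ vanishes at
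$(N+1,N)$ for at most one $N$. So for large $N$ Lemma \ref{Lem:mono}
gives $G_{[v]}=G_{[u]}\cap G_{[u^*]}=H^{sat}$, and then $G_v=H$.

The groups $G_{[u]}$ and $G_u$ have the same Lie algebra, so
$u\notin\g u$. Let $\varepsilon>0$ be the distance from $u$ to the
subspace $\g u$. We fix $N>1/\varepsilon$ such that $G_v=H$.

{\it Step 2. Its orbit is closed.} Suppose not, and take $\tau$ as in
Lemma \ref{Lem:HM}. Write
$$u=\sum_{j=a}^b u_j,\qquad \tau(t)u_j=t^ju_j,\qquad u_a\neq0,\
u_b\neq0.$$
Since $\tau(S^1)\subset K$, the $u_j$ are pairwise orthogonal and
$\tau(t)u_j^*=t^{-j}u_j^*$. Thus
$$\tau(t)v=\Bigl(\sum_j t^ju_j\Bigr)^{N+1}
\Bigl(\sum_j t^{-j}u_j^*\Bigr)^N.$$
The lowest power of $t$ here is $t^{(N+1)a-Nb}$, and its coefficient
$u_a^{N+1}(u_b^*)^N$ is nonzero. The limit at $t=0$ exists, so
$$a\geqslant N(b-a)\geqslant0.$$
If $a=0$, then $b=0$ and $\tau$ fixes $v$, contrary to \eqref{eq:HM}.
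So $a>0$. The vector $\sum_j ju_j$ is the derivative of $\tau(t)u$ at
$t=1$, so it lies in $\g u$. Therefore
$$\varepsilon\leqslant\Bigl\|u-\frac1a\sum_j ju_j\Bigr\|
=\Bigl\|\sum_j\frac{j-a}{a}\,u_j\Bigr\|
\leqslant\frac{b-a}{a}\leqslant\frac1N .$$
This contradicts the choice of $N$.
\end{proof}

\section{Some examples}\label{S:ex}
The first two examples concern one-sided subgroups. The third one
illustrates the construction.

\begin{Ex}\label{Ex:counter}
Let $G=\SL_3$, let $B$ be the upper triangular subgroup, and let
$e_1,e_2,e_3$ be the standard basis of $\C^3$. Put
$$H:=G_{e_1}\cap G_{e_2}=\left\{\begin{pmatrix}1&0&*\\0&1&*\\0&0&1
\end{pmatrix}\right\}.$$
Then $G/H$ is the open subset of $\C^3\oplus\C^3$ formed by linearly
independent pairs. So $H$ is observable and $\dim G/H=6$.

The group $H$ is the unipotent radical of a parabolic subgroup
containing $B$, with block diagonal Levi subgroup $L\cong\GL_2$. Let
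$\lambda=a\omega_1+b\omega_2$, where $\omega_1,\omega_2$ are the
fundamental weights and $a,b\geqslant0$. A highest vector for $L$ in
$V(\lambda)^H$ is a highest vector for $G$. So $V(\lambda)^H$ is the
irreducible $L$-module of highest weight $\lambda$, and the central
element $z(t):=\diag(t,t,t^{-2})$ of $L$ acts on it by the scalar
$t^{a+2b}$. By Lemma \ref{Lem:sat}, $z(t)\in H^{sat}$. Conversely, an
element of $H^{sat}$ acts on $V(\omega_1)^H=\C e_1\oplus\C e_2$ by some
scalar $t$, and so lies in $z(t)H$. Thus $t\mapsto z(t)H$ is an
isomorphism $\C^\times\to\A_{G,H}$, and condition (b) of Theorem
\ref{Thm:orbit} holds. The subgroup $H$ is one-sided, with
$\Sigma=\Z_{\geqslant0}$.

Suppose that $G_v=H$ for some $v\in V(\lambda)$. Every $z(t)$ with
$t^{a+2b}=1$ fixes $v$, while $z(t)\in H$ only for $t=1$. Hence
$a+2b=1$ and $V(\lambda)=\C^3$. But $\C^3$ has no orbit of dimension
$6$. So (a) fails.

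In the argument of \cite{Losev} the problem occurs at the beginning of
the proof of Proposition 3.12. When $\A_{G,H}\cong\C^\times$, the
conditions imposed there on $\lambda$ make the action of $\A_{G,H}$ on
$V(\lambda)^H$ nontrivial. The claimed equality $G_v\cap H^{sat}=H$
requires this action to be faithful.
\end{Ex}

\begin{Ex}\label{Ex:vector}
Let $G=\SL_3$ and $H=G_{e_1}$. Then $G/H=\C^3\setminus\{0\}$ is an
orbit in an irreducible module, and $\A_{G,H}$ acts faithfully on
$\C e_1$. The homogeneous components of $\C[G/H]=\C[\C^3]$ are
irreducible and pairwise nonisomorphic, so all homotheties are central
by Lemma \ref{Lem:sat}. Hence $\A_{G,H}\cong\C^\times$ and
$\Sigma=\Z_{\geqslant0}$, exactly as in Example \ref{Ex:counter}, but
this time (a) holds.
\end{Ex}

\begin{Ex}
Let $G=\SL_2$ and $H=\{1\}$. Here $\V$ is the multiplicative monoid of
nonzero binary forms, and $H^{sat}=\{\pm1\}$. The form $u=xy^2(x+y)^4$
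has three roots of different multiplicities, so $G_{[u]}=\{\pm1\}$. Its
degree is odd, so $G_u=\{1\}$. The orbit $Gu$ is not closed, since one
multiplicity exceeds half the degree. For $K=\operatorname{SU}_2$ the
form $u^*$ is proportional to $x^2y(x-y)^4$, so $u^4(u^*)^3$ is
proportional to
$$x^{10}y^{11}(x-y)^{12}(x+y)^{16}.$$
This form has trivial stabilizer for the same reasons. Its orbit is
closed, as all multiplicities are less than $49/2$.
\end{Ex}

\end{document}
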